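\documentclass[prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,mathbbol,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathrm D}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\dd}{{\mathbb d}}
\newcommand{\fI}{{\mathbb i}}
\newcommand{\fLie}{{\mathbb L}}
\newcommand{\pp}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Global Geometric Dressing for Yang--Mills Fields in Bounded Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the geometric construction of the Dirac dressing, and of the associated boundary charges, to classical Yang--Mills fields of arbitrary strength in a star-shaped region. The dressing is a field-space Wilson line along the steepest descent of the magnetic energy. It is analytic on all of field space and has no Gribov ambiguity. Among bounded regions of three-space, a non-Abelian dressing of this kind exists precisely on those with the topology of a ball.
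\end{abstract}

\maketitle

A charged field becomes gauge invariant only together with the field that it sources. Dirac achieved this for the electron by attaching its Coulomb field to it \cite{Dirac}. Gomes and Riello \cite{GR} recognized Dirac's factor as a Wilson line of a connection-form $\varpi$ on field space \cite{Ghost}. They also showed that this dressing cancels the charges of local gauge transformations, boundary or not, and spares the total electric charge.

Their identification relies on the flatness of $\varpi$, which is special to the Abelian theory. For Yang--Mills fields they anticipated a dressing that depends on a history in field space. The detailed study \cite{GHR} concluded that, owing to the curvature of $\varpi$, such dressings can only be defined perturbatively. It found global charges only at the exceptional, reducible configurations; see also \cite{Quasilocal}.

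Other approaches meet similar limits. The Coulomb dressing of quarks is built order by order \cite{LM} and is obstructed by Gribov copies \cite{Gribov,Singer,ILM}. Selecting the absolute minimum of the gauge-fixing functional \cite{Ice} is ambiguous where minima are degenerate. Recent treatments \cite{Choi,Kondo,HSW} rely on order-by-order constructions, on matter fields, or on Wilson lines in space or spacetime. Radial Wilson lines do exist for all smooth fields in a star-shaped region, but already in electrodynamics they create a string of flux instead of a Coulomb field.

Here we observe that the curvature of $\varpi$ does no harm if every configuration has a preferred path to the vacuum. The Yang--Mills gradient flow provides a candidate. Fixing a gauge by the endpoint of a heat flow is the idea of the \emph{caloric gauge}, due to Tao \cite{Tao} and developed for Yang--Mills fields by Oh and Tataru \cite{Oh,OT}, whose global result on $\mathbb R^4$ holds below an energy threshold. In three dimensions, R{\aa}de proved that on closed manifolds the flow converges to a critical point, which need not be flat \cite{Rade}. With boundaries, Charalambous and Gross proved long-time existence and uniqueness \cite{CG}, and studied the limits of Wilson loops \cite{CG2}. A dressing needs more: \emph{every} field must flow to a vacuum, and that vacuum must depend continuously on the field. This is what we prove.

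\paragraph*{Summary of results.}
In a star-shaped region, for any compact connected group, all fields relax to a vacuum at a rate bounded below in terms of the size of the region alone. The resulting Wilson line of $\varpi$ is a real-analytic dressing on the whole of field space. It is Dirac's dressing in electrodynamics, and agrees with it to first order in general. A continuous variant equals the Coulomb dressing on all weak fields, hence to all orders.

We then determine which regions admit a non-Abelian dressing. Balls of any shape and metric admit an analytic one built from $\varpi$. Other regions admit no continuous dressing at all.

Finally, the horizontal symplectic potential defined by our dressing equals the dressed one, with no expansion in the coupling. Local charges vanish, and a full algebra of color charges survives at every configuration. The gluonic part of the charge is bounded by the field energy times the radius of the region.

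\section{The connection and its Wilson lines}

\paragraph*{Preliminaries.}
Let $\Sigma\subset\mathbb R^3$ be a compact connected region with smooth boundary and outward normal $n$. Let $G\subset \mathrm U(N)$ be compact and connected. On its Lie algebra $\mathfrak g$ put $(\xi,\eta)=\mathrm{Re}\,\mathrm{tr}\,\xi^\dagger\eta$, and let $c$ be the least constant with $|[\xi,\eta]|\le c|\xi||\eta|$. Thus $c=0$ if $G$ is Abelian. The $L^2(\Sigma)$ product and norm are $\la\cdot,\cdot\ra$ and $\|\cdot\|$. On variations of the gauge potential this is the kinematical metric of \cite{GR}.

Field space $\Phi$ consists of all $\mathfrak g$-valued one-forms $A$ of Sobolev class $H^1$. The group $\G=H^2(\Sigma,G)$ consists of continuous maps, and acts analytically by
\be
A^g=g^{-1}Ag+g^{-1}\d g,\qquad \psi^g=g^{-1}\psi .
\ee
Neither $A$ nor $g$ obeys any boundary condition. With $\D=\d+[A,\cdot]$ and $F$ the field strength, we write
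\be
B_i=\tfrac12\epsilon_{ijk}F_{jk},\qquad J=\D\times B .
\ee

\paragraph*{What a dressing is.}
Fix $o\in\Sigma$ and let $\G_o=\{g\in\G:g(o)=1\}$. A \emph{dressing} is a continuous map $h:\Phi\to\G_o$ such that
\be\label{cov}
h[A^g]=g^{-1}\,h[A]\,g(o)\qquad\text{for all }g\in\G .
\ee
The dressed fields $\hat A=A^h$ and $\hat\psi=h^{-1}\psi$ then change only by the constant rotation $g(o)$. Such a residual rotation is unavoidable, because constants leave $A=0$ fixed. The point $o$ is only a normalization: \eqref{cov} says that the class of $h$ in $\G/G$ is covariant.

\paragraph*{Parallel transport.}
The connection $\varpi$ of \cite{GR} declares a variation $v$ of $A$ horizontal if
\be\label{hor}
\la v,\D\xi\ra=0\qquad\text{for all }\xi\in\mathrm{Lie}(\G).
\ee
Along a path $a(s)$ its Wilson line $m=\mathbb P\exp\int\varpi$ solves $\dot m=m\,\varpi(\dot a)$, which says that $a^{m^{-1}}$ is horizontal. Hence $h$ is a Wilson line from $A$ to the reference configuration $0$ when a horizontal path joins $A$ to the vacuum $0^{h^{-1}}=-\d h\,h^{-1}$. This formulation remains meaningful at reducible configurations, where $\varpi$ itself is singular.

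We call a dressing \emph{kinematical} if it arises in this way from a gauge-covariant family of horizontal paths that depends continuously on $A$.

\section{Yang--Mills theory}

Until stated otherwise, $\Sigma$ is star-shaped about the origin, so that $x\cdot n\ge0$ on $\pp\Sigma$. Set $R=\max_\Sigma|x|$.

\paragraph*{Steepest descent is horizontal.}
The gradient flow of the magnetic energy $\frac12\|B\|^2$ is
\be\label{flow}
\pp_sA=-J,\qquad n\times B|_{\pp\Sigma}=0\quad(s>0).
\ee
The parameter $s$ is auxiliary, and the initial field is unconstrained. The boundary condition is the natural one, since for $B\in H^1$ it gives
\be\label{parts}
\la J,v\ra=\la B,\D\times v\ra\qquad\text{for all }v\in H^1 .
\ee
Taking $v=\D\xi$, we find
\be\label{Jhor}
\la J,\D\xi\ra=\la B,[B,\xi]\ra=0 .
\ee
By density this holds for all $\xi\in H^1$. Flow lines are therefore horizontal.

\paragraph*{The descent cannot stall.}
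With color indices contracted, the Bianchi identity gives
\be
(J\times B)_i=\pp_j\Big((B_i,B_j)-\tfrac12\delta_{ij}|B|^2\Big).
\ee
Multiply by $x_i$ and integrate by parts, which is legitimate for $B\in H^1$. Since $B$ is normal to the boundary,
\be\label{virial}
\int_\Sigma x\cdot(J\times B)=\tfrac12\|B\|^2+\tfrac12\oint_{\pp\Sigma}(x\cdot n)|B|^2 .
\ee
This is the virial identity behind the absence of static Yang--Mills solitons in $\mathbb R^3$ \cite{Deser}, here kept off shell and with its boundary term. That term is non-negative, and the left side is at most $R\|J\|\|B\|$. Therefore
\be\label{gap}
\|B\|\le 2R\,\|J\| .
\ee
Gradient inequalities of this type are known near suitable flat connections \cite{Feehan}. Inequality \eqref{gap} holds for fields of any size, with a constant independent of $G$.

\paragraph*{Every field flows to a vacuum.}
In the Appendix we show that \eqref{flow} has a unique global solution for each $A\in\Phi$, and that $\pp_s\|B\|^2=-2\|J\|^2$. As long as $B\ne0$, inequality \eqref{gap} gives
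\be
-\pp_s\|B\|=\frac{\|J\|^2}{\|B\|}\ge\frac{\|J\|}{2R}\ge\frac{\|B\|}{4R^2},
\ee
and if $B=0$ the flow is stationary. Integrating, we bound both the magnetic field and the length of the path:
\begin{align}
\|B(s)\|&\le e^{-s/4R^2}\,\|B(0)\|,\label{decay}\\
\int_0^\infty\|J(s)\|\,\d s&\le 2R\,\|B(0)\| .\label{length}
\end{align}
Every configuration thus becomes weak after a finite flow time. The Appendix uses this to establish our main analytic result:

\emph{For each $A\in\Phi$ there is a unique $h[A]\in\G_o$ such that}
\be\label{limit}
A(s)\longrightarrow A(\infty)=-\d h\,h^{-1}\quad\text{in }H^1 .
\ee
\emph{Both $h[A]\in\G_o$ and the path $A(\cdot)\in C([0,\infty];\Phi)$ are real-analytic functions of $A$ on all of $\Phi$.}

\section{Dressings}

\paragraph*{A dressing without Gribov copies.}
By uniqueness, the flow line starting at $A^g$ is $A(s)^g$. So $h$ obeys \eqref{cov}, and by \eqref{Jhor} it is a kinematical dressing. For the same reason its class in $\G/G$ is covariant under the isometries of $\Sigma$.

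By \eqref{cov}, the gauge condition $h[A]=1$ selects exactly one point on each orbit of $\G_o$, namely $\hat A$. Analyticity means that the perturbative expansion of $h$ converges near $A=0$, and that it continues to all of $\Phi$ without singularities.

Moreover, $h$ is the only dressing that is constant along flow lines and has $h[0]=1$. Indeed, any such $h'$ satisfies $h'[A]=h'[A(\infty)]=h[A]$, by continuity and \eqref{cov}.

\paragraph*{Recovering Dirac.}
At every $A\in\Phi$, and for every $\xi\in\mathrm{Lie}(\G)$,
\begin{align}
\|\hat A\|&\le 2R\,\|B\|,\label{size}\\
|\la\hat A,\d\xi\ra|&\le 2cR^2\,\|B\|^2\,\|\xi\|_\infty .\label{trans}
\end{align}
To see this, note that $\hat A(s)=A(s)^h$ is a flow line ending at $0$. Hence $\|\hat A(s)\|\le\ell(s):=\int_s^\infty\|J\|$, and \eqref{length} gives \eqref{size}. Next, \eqref{Jhor} gives
\be
\la\hat A,\d\xi\ra=\int_0^\infty\!\!\la\hat J,\d\xi\ra\,\d s=-\int_0^\infty\!\!\la\hat J,[\hat A(s),\xi]\ra\,\d s .
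\ee
The modulus is at most $c\|\xi\|_\infty\int_0^\infty(-\dot\ell)\ell\,\d s=\frac c2\|\xi\|_\infty\ell(0)^2$, which proves \eqref{trans}.

If $G$ is Abelian, \eqref{trans} says that $\hat A$ is orthogonal to all gradients. Then $h=e^\chi$, with $\chi(o)=0$ and
\be\label{dirac}
\nabla^2\chi=-\dv A,\qquad \pp_n\chi|_{\pp\Sigma}=-n\cdot A .
\ee
This is the Dirac dressing of \cite{GR} in a bounded region, written for anti-Hermitian $A$. For general $G$, expand $h=1+\chi+O(A^2)$ and $\hat A=A+\d\chi+O(A^2)$. The right side of \eqref{trans} is of second order, so $\chi$ again solves \eqref{dirac}.

\paragraph*{Matching the Coulomb dressing to all orders.}
Beyond first order, $h$ need not agree with the Coulomb dressing of \cite{LM}. A change of path achieves this:

\emph{There are $\epsilon>0$ and a kinematical dressing $h'$ on $\Phi$ such that $\dv A^{h'}=0$ and $n\cdot A^{h'}=0$ whenever $\|B\|\le\epsilon$.}

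We first recall the weak-field Coulomb gauge \cite{Uhlenbeck}. If $\|B\|$ is small, $A$ has a representative of small $H^1$ norm, by (U2) of the Appendix. The implicit function theorem, applied to the Neumann problem \eqref{dirac}, turns it continuously into a small representative $a$ with $\dv a=0$ and $n\cdot a=0$.

Suppose $a'=a^g$ is another such representative, and let $\bar g$ be the spatial mean of the matrix $g$. We have $\d g=ga'-ag$, and $\bar ga'-a\bar g$ is orthogonal to gradients. So
\begin{align}
\|\d g\|^2&=\la\d g,(g-\bar g)a'-a(g-\bar g)\ra\notag\\
&\le C\big(\|a\|_{L^3}+\|a'\|_{L^3}\big)\|\d g\|^2
\end{align}
by the Poincar\'e--Sobolev inequality, and $g$ is constant. For some $\epsilon$, the Coulomb dressing $h_C$ is thus well defined, continuous and covariant on $\{\|B\|<2\epsilon\}$.

For arbitrary $A$, now set
\be
h'[A]=h_C[A(\tau)],\quad \tau=4R^2\log\max\{1,\|B\|/\epsilon\}.
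\ee
This is well defined by \eqref{decay}. It is continuous and covariant, and equals $h_C[A]$ if $\|B\|\le\epsilon$. Let $a$ be the Coulomb representative of $A(\tau)$. The segment $ta$, $0\le t\le1$, is horizontal, since $\dv a+t[a_i,a_i]=0$ and $n\cdot a=0$. The flow line up to time $\tau$, followed by the gauge transform of this segment, is the required path.

\paragraph*{Which regions can be dressed.}
We now drop the assumption that $\Sigma$ is star-shaped, and allow any smooth Riemannian metric $\gamma$ on it. This metric defines the product $\la\cdot,\cdot\ra_\gamma$, and through it $\varpi$.

\emph{If $\Sigma$ is diffeomorphic to a ball, it has an analytic kinematical dressing that is Dirac's to first order. If it is not, and $G$ is non-Abelian, it has no dressing at all.}

For the first claim, identify $\Sigma$ with the Euclidean unit ball. By the uniqueness of collars, we can arrange that the two metrics have the same normal direction on $\pp\Sigma$. Let $M$ be the inverse of the matrix $\sqrt\gamma\,\gamma^{ij}$. Then $\la v,w\ra_\gamma=\la v,M^{-1}w\ra$, and $Mn$ is parallel to $n$. Keep the Euclidean $B$ and $J$, and replace \eqref{flow} by
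\be\label{flowM}
\pp_sA=-MJ,\qquad n\times B|_{\pp\Sigma}=0 .
\ee
This flow is horizontal for the true metric, because $\la MJ,\D\xi\ra_\gamma=\la J,\D\xi\ra=0$. It dissipates energy at the rate $\la J,MJ\ra$, and \eqref{gap} is unchanged. Hence \eqref{decay} and \eqref{length} hold with other constants, and so does \eqref{trans} in the product $\la\cdot,\cdot\ra_\gamma$. The Appendix is written for \eqref{flowM}, so the claim follows. In this case the dressing may depend on the chosen identification.

For the second claim we adapt Singer's argument \cite{Singer}. Given a dressing, the map
\be\label{contract}
(\lambda,g)\longmapsto h[0]\;h[\lambda g^{-1}\d g]^{-1},\qquad g\in\G_o,
\ee
equals $1$ at $\lambda=0$ and $g$ at $\lambda=1$. Thus $\G_o$ is contractible.

A region bounded by a single sphere is a ball \cite{Alexander}. So if $\Sigma$ is not a ball, it has a cavity or a boundary of positive genus. In either case there are $k\in\{1,2\}$, a closed $k$-manifold $Z\subset\Sigma$, and a smooth map $f:\Sigma\to S^k$ of non-zero degree on $Z$. For a cavity, take the radial projection from a point inside it. For positive genus, use $H^1(\Sigma;\mathbb Z)\neq0$.

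Take a smooth degree-one map $p:S^{3-k}\times S^k\to \mathrm{SU}(2)$ that equals $1$ on $S^{3-k}\times\{f(o)\}$, and a non-trivial homomorphism $\iota:\mathrm{SU}(2)\to G$. Then $g_t(x)=\iota\,p(t,f(x))$ is a family in $\G_o$, and the closed form $\mathrm{tr}(g^{-1}\d g)^3$ has non-zero integral over $S^{3-k}\times Z$. But \eqref{contract} deforms this family to a constant map, a contradiction.

\section{Local and global charges}

We return to a star-shaped region and to the dressing \eqref{limit}. Let $E$ and $\Pi$ be the momenta of $A$ and $\psi$. As in \cite{GR}, $\dd$, $\fI$ and $\fLie$ denote the differential, the contraction and the Lie derivative on field space, and $\xi^\sharp$ generates the gauge transformation $\xi$. The symplectic potential is
\be
\theta=\la E,\dd A\ra+\mathrm{Re}\int_\Sigma\Pi^\dagger\dd\psi .
\ee
The Gauss law is $\D\cdot E\approx\rho$, with $(\rho,\xi)=-\mathrm{Re}\,\Pi^\dagger\xi\psi$.

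\paragraph*{Horizontal and dressed potentials.}
Since $\varpi$ is curved, it is not the Maurer--Cartan form of any dressing. Its Wilson line $h$, however, defines the flat form
\be
\varpi_\flat=-\dd h\,h^{-1},\qquad \dd\varpi_\flat+\tfrac12[\varpi_\flat,\varpi_\flat]=0 ,
\ee
which is analytic even at reducible configurations. Like $\varpi$, it vanishes along the flow. By \eqref{dirac} and covariance, the two have the same horizontal spaces at every vacuum, and everywhere if $G$ is Abelian. From \eqref{cov},
\be\label{proj}
\fI_{\xi^\sharp}\varpi_\flat=\xi-h\,\xi(o)\,h^{-1}.
\ee
For $\xi(o)=0$, Cartan's formula then gives $\fLie_{\xi^\sharp}\varpi_\flat=[\varpi_\flat,\xi]+\dd\xi$. So $\varpi_\flat$ is a connection-form for $\G_o$.

The next step is the usual algebra of dressings \cite{GR,GHR,Francois}, which now applies on all of field space. Differentiating the dressed fields,
\be
\dd\hat A=h^{-1}(\dd A-\D\varpi_\flat)h,\quad
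\dd\hat\psi=h^{-1}(\dd\psi+\varpi_\flat\psi).
\ee
The brackets are the horizontal differentials. With $\hat E=h^{-1}Eh$ and $\hat\Pi=h^{-1}\Pi$, the horizontal potential is therefore
\be\label{thetaH}
\theta_H=\la\hat E,\dd\hat A\ra+\mathrm{Re}\int_\Sigma\hat\Pi^\dagger\dd\hat\psi .
\ee

\paragraph*{Color charges.}
Any $\xi$, field-dependent or not, acts on the dressed fields as the constant rotation $\xi(o)$. Hence
\be\label{Q}
\begin{gathered}
\fI_{\xi^\sharp}\theta_H=(Q,\xi(o)),\\
Q=\int_\Sigma\big(\hat\rho+[\hat E_i,\hat A_i]\big)\approx\oint_{\pp\Sigma}n\cdot\hat E .
\end{gathered}
\ee
Every $\xi\in\mathrm{Lie}(\G_o)$ has zero charge, whatever its boundary values.

The remaining transformations are $\xi_\kappa=h\kappa h^{-1}$, with $\kappa\in\mathfrak g$ constant. By \eqref{proj} they are horizontal, which is the criterion for a physical symmetry in \cite{GR}. They are exactly the covariantly constant sections of the vacuum $A(\infty)$, so the algebra they form does not depend on $o$.

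Since \eqref{thetaH} is invariant under constant rotations, and $Q$ transforms in the adjoint representation,
\be
\fI_{\xi_\kappa^\sharp}\dd\theta_H=-\dd(Q,\kappa),\quad
\fLie_{\xi_{\kappa'}^\sharp}(Q,\kappa)=(Q,[\kappa',\kappa]).
\ee
The charges thus generate the full color algebra at every configuration. Fluxes measured in a given frame are familiar \cite{DF,Kondo,HSW}. Here the frame is determined, for all fields, by the gluons inside $\Sigma$.

If $A$ is reducible and $\D\xi=0$, then $e^{t\xi}$ fixes the whole flow line, by uniqueness. So $\xi=\xi_\kappa$ for some $\kappa$, and $(Q,\kappa)=\int_\Sigma(\rho,\xi)$. The electric charge of \cite{GR} and the Killing charges of \cite{GHR} are therefore components of $Q$.

\paragraph*{The cost of screening.}
Let $q=\int_\Sigma\hat\rho$ be the charge of the dressed matter. Let $\mathcal E=\frac12(\|E\|^2+\|B\|^2)$ be the field energy, at unit coupling. From \eqref{size} and \eqref{Q},
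\be
|Q-q|\le c\,\|E\|\,\|\hat A\|\le 2cR\,\mathcal E .
\ee
The left side is invariant under all of $\G$ and independent of $o$. Gluons can neutralize a dressed charge $q$ within the region only if their energy is at least $|q|/2cR$.

\section{Outlook}

\paragraph*{Boundaries.}
The boundary is essential to these results. On closed manifolds, or on $\mathbb R^3$ with gauge transformations fixed at infinity, Singer's obstruction remains \cite{Singer}, and our bounds degenerate as $R\to\infty$. Also, $\Sigma$ is an open system, so $Q$ need not be conserved in physical time. How the dressings of adjacent regions combine is a natural next question. Our classification shows that they cannot combine continuously into a dressing of the union when that union has a cavity or a handle.

\paragraph*{The quantum theory.}
We have treated fields of class $H^1$, and typical quantum fields are rougher. Whether $h$ can be renormalized is left open. What our results do show is that neither Gribov copies nor the curvature of $\varpi$ forbid a non-perturbative Dirac dressing of a classical quark field inside a ball.

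\section{Appendix: Analysis of the flow}

We treat \eqref{flowM} on a star-shaped $\Sigma$. The flow \eqref{flow} is the case $M=1$. Being contractible, $\Sigma$ has neither cavities nor handles, and so is diffeomorphic to a ball. The passage to a strictly parabolic equation is the method of Zwanziger, Donaldson and Sadun, used with boundaries in \cite{CG}. We give the argument because we need unconstrained data, convergence, and analytic dependence.

Write $L^pH^k$ for functions of $s$ in $L^p$ with values in $H^k$. A \emph{flow line} is a continuous path in $\Phi$ which satisfies \eqref{flowM} for almost all $s$, with $\pp_sA\in L^2L^2$ and $B\in L^2H^1\cap L^1L^\infty$ on bounded intervals. This class is invariant under $\G$ and under concatenation.

\paragraph*{1. Uniqueness.}
Let $w=A-A'$ be the difference of two flow lines, and let $\bar\D$ belong to their midpoint. Then $B-B'=\bar\D\times w$, and \eqref{parts} gives
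\begin{align}
\tfrac12\pp_s\|w\|_\gamma^2&=-\|\bar\D\times w\|^2-\tfrac12\la B+B',[w\times w]\ra\notag\\
&\le C\big(\|B\|_\infty+\|B'\|_\infty\big)\|w\|_\gamma^2 ,
\end{align}
where $[w\times w]_i=\epsilon_{ijk}[w_j,w_k]$. Gr\"onwall's lemma proves uniqueness.

\paragraph*{2. The linear operator.}
Define
\begin{align*}
V&=\{a\in H^1: n\cdot a|_{\pp\Sigma}=0\},\\
W&=\{a\in V\cap H^2:n\times\curl a|_{\pp\Sigma}=0\}.
\end{align*}
Every $a\in W$ has $n\times B=0$, since $[n\cdot a,a_j]=0$ on $\pp\Sigma$.

We use two facts of Hodge theory \cite{Schwarz}. First, an $L^2$ one-form with curl and divergence in $H^k$, and with vanishing normal or tangential part, lies in $H^{k+1}$. Second, on a ball, $\|\curl a\|^2+\|\dv_\gamma a\|_\gamma^2$ is equivalent to $\|a\|_{H^1}^2$ on $V$. This quadratic form defines the operator
\be
\Delta=M\curl\curl-\d\dv_\gamma .
\ee
It is self-adjoint for $\la\cdot,\cdot\ra_\gamma$, with $\Delta\ge2\mu>0$ and $\mathrm{dom}\,\Delta^{1/2}=V$.

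Suppose $\Delta a=f\in H^k$. Testing against gradients shows that $\phi=\dv_\gamma a$ solves the Neumann problem $\la\d\phi+f,\d\xi\ra_\gamma=0$. So $\phi\in H^{k+1}$. Next, $b=\curl a$ obeys $\curl b=M^{-1}(f+\d\phi)$, $\dv b=0$ and $n\times b=0$. So $b\in H^{k+1}$, and $a\in H^{k+2}$. It follows that $\mathrm{dom}\,\Delta=W$ and $\mathrm{dom}\,\Delta^{3/2}\subset H^3$. By interpolation, $\mathrm{dom}\,\Delta^{11/8}\subset H^{11/4}$.

\paragraph*{3. The parabolic equation.}
For $a(0)=a_0\in V$ and $\phi=\dv_\gamma a$, consider
\be\label{DT}
\pp_sa=-MJ+\D\phi=-\Delta a+\mathcal N(a).
\ee
Here $\mathcal N(a)=MS+[a,\phi]$, with $S_j=\pp_i[a_i,a_j]+[a_i,F_{ij}]$.

For $T\le\infty$, let $X_T$ be the space of paths on $[0,T)$ with $e^{\mu s}a\in L^2W$ and $e^{\mu s}\pp_sa\in L^2L^2$. Such paths are continuous in $V$, and we include $\sup e^{\mu s}\|a\|_{H^1}$ in the norm. Let $Y_T=e^{-\mu s}L^2L^2$. By the spectral theorem, the solution of $\pp_sa+\Delta a=f$ is bounded in $X_T$ by $C(\|a_0\|_{H^1}+\|f\|_{Y_T})$, uniformly in $T$.

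The terms of $\mathcal N$ are quadratic with at most one derivative, or cubic with none. Sobolev's inequalities give
\begin{align}
\|a\nabla b\|&\le C\|a\|_{H^1}\|b\|_{H^1}^{1/2}\|b\|_{H^2}^{1/2},\notag\\
\|a\,b\,b'\|&\le C\|a\|_{H^1}\|b\|_{H^1}\|b'\|_{H^1}.
\end{align}
So $\mathcal N:X_T\to Y_T$ is a continuous polynomial. On the ball of radius $r$ its Lipschitz constant is at most $C\min\{1,T^{1/4}\}(r+r^2)$. The contraction principle solves \eqref{DT} in two cases:
\begin{itemize}
\item[(a)] for $\|a_0\|_{H^1}<K$, up to a time $T(K)>0$;
\item[(b)] for $\|a_0\|_{H^1}<\delta$, with $\delta$ small, up to $T=\infty$.
\end{itemize}
By the analytic implicit function theorem, $a\in X_T$ depends analytically on $a_0$. In case (b), $a(s)\to0$ in $H^1$.

By \eqref{parts}, $\frac12\pp_s\|B\|^2=\la J,\pp_sa\ra$ for smooth paths in $W$. The integrated identity extends to $X_T$ by density. With \eqref{Jhor}, solutions of \eqref{DT} satisfy
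\be\label{energy}
\pp_s\|B\|^2=-2\la J,MJ\ra .
\ee

\paragraph*{4. A gain of regularity.}
For $a\in W$ we have $\|\mathcal N(a)\|_{H^1}\le C\|a\|_{H^2}^2(1+\|a\|_{H^1})$. Moreover $\mathcal N(a)\in V$. Indeed, on the boundary $n\cdot a=0$ and $F_{ij}n_j=0$, and $a_i\pp_i$ is a tangential derivative. Therefore
\be
n\cdot S=[a_i,n_j\pp_ia_j]=-[a_i,a_j]\,\pp_in_j=0 ,
\ee
by the symmetry of the second fundamental form. Since $Mn$ is parallel to $n$, also $n\cdot\mathcal N(a)=0$. Thus $\mathcal N:X_T\to L^1V$ is a continuous polynomial.

Duhamel's formula and the bound $\|\Delta^{7/8}e^{-s\Delta}\|\le Cs^{-7/8}e^{-\mu s}$ now give $a\in L^1H^{11/4}$. As $H^{7/4}\subset L^\infty$, it follows that $B\in L^1L^\infty$. Integrating \eqref{DT},
\be
\int_0^sa=\Delta^{-1}\Big(a_0-a(s)+\int_0^s\mathcal N(a)\Big),
\ee
which is continuous in $H^3$ on $[0,T]$, even for $T=\infty$. Hence $u(s)=\int_0^s\phi$ belongs to the Banach space of matrix-valued paths
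\be
\mathcal Z=\{u\in C([0,T];H^2):\dot u\in L^1H^{7/4}\}.
\ee
It is a bounded linear function of $(a_0,\mathcal N(a))\in V\times L^1V$, and so is analytic in $a_0$.

\paragraph*{5. The Wilson line.}
We next solve $\dot g=-\phi g$, $g(0)=1$. Write this as $g=1-I(u,g)$, with $I(u,g)=\int_0^s\dot u\,g$.

The bilinear map $I:\mathcal Z\times\mathcal Z\to\mathcal Z$ is bounded, uniformly in the interval. First, $H^{7/4}$ is an algebra, so $\dot ug\in L^1H^{7/4}$. For second spatial derivatives we integrate by parts in $s$:
\begin{multline}
\pp_i\pp_jI=\big[(\pp_i\pp_ju)\,g\big]_0^s-\int_0^s(\pp_i\pp_ju)\,\dot g\\
+\int_0^s\big(\pp_i\dot u\,\pp_jg+\pp_j\dot u\,\pp_ig+\dot u\,\pp_i\pp_jg\big).
\end{multline}
Each term is bounded in $L^2$, because $H^{7/4}\subset L^\infty\cap W^{1,3}$ and $H^2\subset L^\infty\cap W^{1,6}$. The identity is justified by mollifying in $s$.

Divide $[0,T]$ into finitely many intervals $[s_j,s_{j+1}]$ on which $u-u(s_j)$ is small in $\mathcal Z$. The same division serves for all nearby $u$. On each interval a Neumann series solves the equation. Thus $g\in\mathcal Z$, and it is analytic in $a_0$. It takes values in $G$, since $\phi$ takes values in $\mathfrak g$. Finally,
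\be
\pp_s(a^g)=g^{-1}(\pp_sa-\D\phi)\,g=-g^{-1}MJ\,g .
\ee
So $a^g$ is a flow line starting at $a_0$, and it obeys \eqref{energy}.

\paragraph*{6. Arbitrary data.}
For $A\in\Phi$, the trace theorem provides $\zeta\in H^2$, bounded and linear in $A$, with $\zeta=0$ and $\pp_n\zeta=-n\cdot A$ on $\pp\Sigma$. We take $\zeta=0$ when $A\in V$. Put $k(A)=e^\zeta$. Then $P(A)=A^{k(A)}$ is an analytic map $\Phi\to V$. It is bounded on bounded sets and is the identity on $V$.

We need two theorems of Uhlenbeck \cite{Uhlenbeck,Wehrheim}. On a compact three-manifold with boundary, a sequence of $H^1$ connections with bounded $\|B\|$ has a subsequence that converges weakly in $H^1$ after $H^2$ gauge transformations. On a ball, a connection with small $\|B\|$ has an $H^2$ gauge transform with $H^1$ norm at most $C\|B\|$. Combined with $P$, they imply:
\begin{itemize}
\item[(U1)] For each $\beta$ there is a $K$ such that every orbit with $\|B\|\le\beta$ meets $V$ at a point of norm less than $K$.
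\item[(U2)] For each $\delta>0$, every orbit with sufficiently small $\|B\|$ meets $V$ at a point of norm less than $\delta$.
\end{itemize}

Fix $A_*\in\Phi$ and let $\beta=\|B_*\|$. By (U1), choose $\sigma\in\G$ such that $A_*^\sigma\in V$ has norm less than $K$. For $A$ near $A_*$, case (a) applies to $a_0=P(A^\sigma)$. Then
\be\label{piece}
A(s)=a(s)^{m(s)},\qquad m(s)=g(s)\,k(A^\sigma)^{-1}\sigma^{-1},
\ee
is a flow line from $A$ on $[0,T(K)]$, analytic in $A$.

By \eqref{energy}, $\|B_*(s)\|\le\beta$, so this step can be repeated with the same $T(K)$. The flow is therefore global. On each bounded interval it is a finite composition of maps that are analytic near $A_*$.

\paragraph*{7. The endpoint.}
By \eqref{energy} and \eqref{gap}, $\|B_*(s)\|\to0$. At some finite $s_1$, (U2) gives a $\sigma$ such that $A_*(s_1)^\sigma\in V$ has norm less than $\delta$. For $A$ near $A_*$, case (b) then applies to $a_0=P(A(s_1)^\sigma)$.

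Formula \eqref{piece}, started at $A(s_1)$, describes the rest of the flow line. In it $a(s)\to0$ in $H^1$ and $m(s)\to m_\infty$ in $H^2$, and both paths are analytic in $A$. This proves \eqref{limit}, with the analytic function
\be
h[A]=m_\infty^{-1}\,m_\infty(o).
\ee
An element of $\G_o$ is determined by $\d h\,h^{-1}$, so $h$ is unique and independent of the auxiliary choices. As $A_*$ was arbitrary, $h$ is analytic on all of $\Phi$.

\end{document}
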